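\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[definition]{Remark:}
\newtheorem{example}[definition]{Example:}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{The Burago--Margulis property of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

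\begin{abstract}
A group has the Burago--Margulis property if any two proper, coarsely geodesic, left-invariant metrics whose ratio tends to one differ by a bounded amount. Abels and Margulis established this property for reductive groups. We decide it for all compactly generated, connected linear algebraic groups over a local field of characteristic zero other than $\R$. Over a $p$-adic field it always holds. Over $\C$ it holds exactly for products of a reductive group with a vector group and for groups with Cartan subgroup $\C^*$. Over $\R$ the analogous condition is necessary, and it is sufficient when the unipotent radical is abelian. We also prove that any two geometric actions of a Heintze or Sol-type group have roughly similar orbits.
\end{abstract}

\textbf{Key words:} word metrics, algebraic groups, local fields, rough similarity

\textbf{2020 Mathematics Subject Classification: 20F65, 20G25, 22E25, 53C23}

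\section{Introduction}

Two left-invariant metrics on a group are asymptotic if their ratio tends to one at infinity. Burago \cite{Bu} discovered that for $\Z^r$-periodic metrics this already forces their difference to be bounded. Burago and Margulis conjectured the same for word metrics on any finitely generated group (see \cite[Section 1.4]{Bre}). The conclusion holds for hyperbolic groups and for word metrics on the discrete Heisenberg group \cite{Kr}, and for toral relatively hyperbolic groups \cite{Fu}. Abels and Margulis \cite{AM} proved it for reductive groups. It fails in general, as Breuillard \cite{Bre} showed on the product of the Heisenberg group with $\Z$ (see also \cite{BL}). The problem is therefore to find the groups for which it holds.

For linear algebraic groups, we know of no general answer once a unipotent radical is present. The closest results concern Riemannian metrics on solvable groups. Le Donne, Pallier and Xie \cite{LPX} proved that all left-invariant Riemannian metrics on a Heintze or Sol-type group are proportional up to a bounded error. Levitin \cite{Le} described the split Riemannian metrics on higher-rank Sol-type groups to the same precision. In those groups the nilpotent factors commute with each other. The paper \cite{LPX} leaves open a strengthening in terms of geometric actions, and whether the phenomenon is special to connected Lie groups.

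Our main result solves the problem for algebraic groups over every local field of characteristic zero except $\R$, and the answer depends on the field. Over a $p$-adic field the conclusion holds for every compactly generated group. Over $\C$ it holds if and only if the group is the product of a reductive group and a vector group, or has Cartan subgroup $\C^*$. Over $\R$ we prove the corresponding necessary condition for all groups. We prove its sufficiency under additional hypotheses, for instance when the unipotent radical is abelian, and Remark \ref{open} describes the real groups that remain undecided. We also extend the theorems of \cite{LPX} to all geometric actions and to totally disconnected groups.

The proofs compare a geodesic with a path that moves in the unipotent directions only a bounded number of times. Such paths also appear in \cite{LPX,Le}. For non-commutative unipotent groups we obtain them from a polynomial version of Carath\'eodory's theorem on convex hulls.

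Section 2 fixes the terminology, lists the results that we quote, and proves the polynomial lemma. Section 3 treats semi-direct products of nilpotent groups with $\Z^r$ and gives a criterion for two word metrics to be asymptotic. In Section 4 we prove the classification, apply the method to geometric actions, and give examples.

\subsection*{Notations}

The identity element of a group is $e$, and Lie algebras are denoted by the corresponding gothic letters. On a simply connected nilpotent Lie group, $\log$ is the inverse of $\exp$, and an automorphism and its differential have the same name. By the Baker--Campbell--Hausdorff (BCH) formula, a product $x$ of $m$ elements of a fixed compact set satisfies $\|\log x\|\leq(2m)^C$. The letter $C$ denotes a constant that may change from line to line. It may depend on the groups, lengths and compact sets fixed in an argument, but never on the element considered or on the number of factors in a product. We write $\one=(1,\ldots,1)$.

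\section{Preliminaries}

We collect here the background on lengths and algebraic groups, together with the lemma on polynomial maps.

\subsection{Geometric lengths}

Let $G$ be a compactly generated locally compact group. A {\it length} on $G$ is a function $|\cdot|:G\to[0,\infty)$ with $|e|=0$, $|g^{-1}|=|g|$ and $|gg'|\leq|g|+|g'|$. Lengths correspond to left-invariant pseudometrics. For any map $\gamma:[0,T]\to G$ we put $\gamma_{s,t}:=\gamma(s)^{-1}\gamma(t)$.

\begin{definition}
A length is {\rm geometric} if its bounded sets are exactly the relatively compact sets, and there is $c\geq0$ with the following property. For every $g\in G$ there is a map $\gamma:[0,T]\to G$ with $\gamma(0)=e$, $\gamma(T)=g$ and
\begin{equation}\label{geo}
t-s-c\leq|\gamma_{s,t}|\leq t-s+c\qquad\mbox{for }\;0\leq s\leq t\leq T.
\end{equation}
We call $\gamma$ a {\rm coarse geodesic} to $g$.
\end{definition}

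Word lengths $|\cdot|_S$ of compact symmetric generating sets are geometric. So is $d(x,gx)$ for a {\it geometric action}, that is, a continuous, proper, cocompact, isometric action on a proper geodesic space.

\begin{remark}\label{upper}
If $\gamma$ satisfies the upper bound in (\ref{geo}) and $T\leq|g|+c$, then it satisfies (\ref{geo}) with the constant $3c$. Indeed, $|\gamma_{s,t}|\geq|g|-|\gamma_{0,s}|-|\gamma_{t,T}|$.
\end{remark}

\begin{definition}
Two geometric lengths are {\rm asymptotic} if $|g|_1/|g|_2\to1$ as $g$ leaves every compact set. They are {\rm roughly similar} if $|\cdot|_1-\kappa|\cdot|_2$ is bounded for some $\kappa>0$. The group $G$ has the {\rm Burago--Margulis property (M)} if any two asymptotic geometric lengths on $G$ have bounded difference.
\end{definition}

If all geometric lengths on $G$ are roughly similar, then $G$ has (M). We use the following four known results.
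\begin{itemize}
\item[(A)] A geometric length on $\Z^r$ is at bounded distance from $a\mapsto\lim_n|na|/n$. In particular, $\Z^r$ has (M). See \cite{Bu}, and \cite[Section 3]{Fu} for this formulation.
\item[(B)] The identity component of the group of real points of a reductive $\R$-group has (M). See \cite{AM} and the exposition \cite{No}.
\item[(C)] Let $U$ be a simply connected nilpotent Lie group and $p:U\to U/[U,U]$ the projection. Two geometric lengths on $U$ are asymptotic if they define the same set $\bigcap_{s>0}\overline{\operatorname{conv}}\{p(u)/|u|:|u|>s\}$. This is Pansu's theorem, in the form of \cite[Section 6]{Bre}.
\item[(D)] Sub-Riemannian length minimizers have no corners \cite{HL}.
\end{itemize}

\begin{lemma}\label{cocompact}
Let $H$ be a closed cocompact subgroup of $G$. If $H$ has (M), so does $G$. If all geometric lengths on $H$ are roughly similar, the same is true on $G$.
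\end{lemma}

\begin{proof}
Write $G=HQ$ with $Q$ compact. Every point of a coarse geodesic can be moved into $H$ by a bounded amount, so geometric lengths restrict to geometric lengths on $H$. Both claims follow because $|hq|-|h|$ is bounded for $h\in H$ and $q\in Q$.
\end{proof}

The next estimate is a standard one (compare \cite{Os}).

\begin{lemma}\label{distortion}
Let $G$ be a Lie group with a geometric length, and $R$ a closed, normal, simply connected nilpotent subgroup. Assume that $\fr$ is spanned by vectors $\xi$ each of which satisfies $\Ad(a)^n\xi\to0$ for some $a\in G$. Then $|\exp\zeta|\leq C\log(2+\|\zeta\|)$ for all $\zeta\in\fr$.
\end{lemma}

\begin{proof}
The convergence $\Ad(a)^n\xi\to0$ is exponential, so conjugation by powers of $a$ gives $|\exp(s\xi)|\leq C\log(2+|s|)$.

Let $\zeta$ belong to the $j$-th term $\fr^j$ of the lower central series. Modulo $\fr^{j+1}$, it is a combination of finitely many fixed $j$-fold brackets of spanning vectors, with coefficients $s=O(\|\zeta\|)$. Let $y$ be the product of the corresponding group commutators $[\exp(s\xi_1),[\exp\xi_2,\ldots]]$. Then $|y|\leq C\log(2+\|\zeta\|)$. Moreover, $\log(y^{-1}\exp\zeta)$ lies in $\fr^{j+1}$ and is polynomially bounded in $\|\zeta\|$. We conclude by descending induction on $j$.
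\end{proof}

\subsection{Algebraic groups}\label{alg}

Let $k$ be a local field. By an {\it algebraic group over $k$} we mean the group $G=U\rtimes L$ of $k$-points of $\mathbf U\rtimes\mathbf L$, where $\mathbf L$ is a connected reductive $k$-group and $\mathbf U$ is a $k$-split unipotent group. In characteristic zero every connected linear algebraic group has this form. We refer to \cite{Bo,BT,Pr} for the facts below.

Let $\mathbf A$ be a maximal $k$-split torus of $\mathbf L$ and $r=\dim\mathbf A$. Let $N_L$ be the unipotent radical of a minimal parabolic $k$-subgroup of $L$ containing $\mathbf A$, and put $N=U\rtimes N_L$. Evaluating the cocharacters of $\mathbf A$ at a fixed element of absolute value greater than one gives a discrete group $\Lambda\cong\Z^r$. The subgroup $N\rtimes\Lambda$ is closed and cocompact in $G$.

As a variety, $N$ is an affine space over $k$. We fix such an identification with origin $e$, using $\log$ in characteristic zero, and write $u^{[\lambda]}$ for the scalar multiple of $u\in N$ by $\lambda\in k$. For $u_i\in N$ and $p_i\in\Lambda$, the map
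\begin{equation}\label{poly}
(\lambda_1,\ldots,\lambda_m)\mapsto\prod_{i=1}^m p_i\,u_i^{[\lambda_i]}\,p_i^{-1}
\end{equation}
is polynomial, and its degree is bounded independently of $m$, $u_i$ and $p_i$. To see this, realize $N\rtimes\mathbf A$ by upper triangular $q\times q$ matrices. Each factor is $I+X_i(\lambda_i)$ with $X_i$ strictly upper triangular and of bounded degree, and any product of $q$ of the $X_i$ vanishes.

When $k=\R$, we denote by $\fu^0$ the zero weight space of $\mathbf A$ in $\fu$. We let $\fr$ be the smallest $\Ad(G)$-invariant subspace containing all the other weight spaces of $\fu$. It is an ideal, $\fu=\fr+\fu^0$, and $R=\exp\fr$ satisfies the hypothesis of Lemma \ref{distortion}. Since $\mathbf A$ acts trivially on $\fu/\fr$, the group $L$ acts on this quotient through a compact group.

A complex group will also be regarded as a real one, by restriction of scalars. Then $r$ is the dimension of a maximal complex torus, and $\fu^0$ is its space of fixed vectors in $\fu$.

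\subsection{Sparse points in the fibers of a polynomial map}

For $d=1$, the following argument is the usual proof of Carath\'eodory's theorem.

\begin{lemma}\label{sparse}
Let $n,d\geq1$, and assume that $k\neq\R$ or $d=1$. There is $K=K(k,n,d)$ such that, for every $m\geq1$ and every polynomial map $F:k^m\to k^n$ of degree at most $d$, the equation $F(\lambda)=F(\one)$ has a solution with at most $K$ nonzero coordinates and
$$\max_i|\lambda_i|\leq1\;\mbox{ if $k$ is non-archimedean},\qquad\max_i|\lambda_i|\leq m^{2K+2}\;\mbox{ otherwise}.$$
\end{lemma}

\begin{proof}
Choose $K\geq1$ such that any $nd$ forms in $K+1$ variables, of degrees between $1$ and $d$, have a common nontrivial zero over $k$. This is possible by linear algebra if $d=1$, and by dimension theory if $k=\C$. It follows from Brauer's theorem \cite{Br} for $p$-adic fields, and from Lang's theorem \cite{La} for $\mathbb F_q((t))$.

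Let $\lambda$ be a solution with $\sigma>K$ nonzero coordinates. Split its support into $K+1$ parts, each of size at least $\sigma/(2K+2)$, and write $\lambda=\sum_j\lambda^{(j)}$ accordingly. The polynomial map
$$\mu\in k^{K+1}\mapsto F\Bigl(\sum_j(1+\mu_j)\lambda^{(j)}\Bigr)-F(\lambda)$$
has no constant term. The homogeneous components of its coordinates have a common nontrivial zero, so the map vanishes on a whole line through the origin. Take $\mu$ on this line such that a coordinate of largest absolute value equals $-1$.

Then $\sum_j(1+\mu_j)\lambda^{(j)}$ is a solution with at most $(1-\frac1{2K+2})\sigma$ nonzero coordinates. Each $|1+\mu_j|$ is at most $1$ in the non-archimedean case and at most $2$ otherwise. Starting from $\one$, at most $(2K+2)\log m$ repetitions leave at most $K$ nonzero coordinates, and the bounds follow.
\end{proof}

\section{The case of a semi-direct product}

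By Lemma \ref{cocompact}, the positive results can be proved on $N\rtimes\Lambda$. We do this first over non-archimedean fields and then for Lie groups with $r=1$. The last subsection prepares the negative results.

\subsection{Non-archimedean fields}

\begin{proposition}\label{padic}
Let $k$ be non-archimedean and assume that $H=N\rtimes\Lambda$ is compactly generated. Then
\begin{itemize}
\item[1.] every geometric length on $H$ restricts to a geometric length on $\Lambda$;
\item[2.] two geometric lengths with bounded difference on $\Lambda$ have bounded difference on $H$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi:H\to\Lambda$ be the projection, and $\gamma:[0,T]\to H$ a coarse geodesic to $g$. Cut $[0,T]$ into intervals of length at most one, and write the increments as $u_ia_i$ with $u_i\in N$ and $a_i\in\Lambda$. All the elements $u_i^{[\lambda]}$ with $|\lambda|\leq1$ lie in a compact set $B$ independent of $g$. Put
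$$\Phi(\lambda)=\prod_{i=1}^m u_i^{[\lambda_i]}a_i.$$
Then $\Phi(\one)=g$ and $\Phi(0)=\pi(g)$. The map $F(\lambda)=\Phi(\lambda)\pi(g)^{-1}$ has the form (\ref{poly}), so Lemma \ref{sparse} applies with a constant $K$ independent of $g$.

1. Apply the lemma to $\mu\mapsto F(\one-\mu)$. We obtain $\pi(g)=\Phi(\one-\mu)$, where at most $K$ of the $\mu_i$ are nonzero and $|1-\mu_i|\leq1$. Thus $\pi(g)$ is obtained by cutting $\gamma$ at no more than $K$ times and inserting elements of $BB^{-1}$. By (\ref{geo}),
\begin{equation}\label{retraction}
|\pi(g)|\leq T+C\leq|g|+C\qquad\mbox{for every }g\in H.
\end{equation}
For $g\in\Lambda$, apply (\ref{retraction}) to each $\gamma_{s,t}$. Remark \ref{upper} then shows that $\pi\circ\gamma$ is a coarse geodesic to $g$ inside $\Lambda$, with a uniform constant.

2. Take $\gamma$ to be a coarse geodesic for $|\cdot|_1$ and apply the lemma to $F$ itself. It gives times $0=s_0\leq\cdots\leq s_{K+1}=T$ and elements $b_j\in B$ such that
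$$g=\pi(\gamma_{s_0,s_1})\,b_1\,\pi(\gamma_{s_1,s_2})\cdots b_K\,\pi(\gamma_{s_K,s_{K+1}}).$$
Using the hypothesis, then (\ref{retraction}), and then (\ref{geo}), we get
$$|g|_2\leq\sum_{j=0}^K|\pi(\gamma_{s_j,s_{j+1}})|_1+C\leq\sum_{j=0}^K|\gamma_{s_j,s_{j+1}}|_1+C\leq|g|_1+C.$$
The opposite inequality follows by symmetry.
\end{proof}

\subsection{Hyperbolic automorphisms}\label{hyp}

In this subsection $N$ is any simply connected nilpotent Lie group, and $\varphi$ is an automorphism with no eigenvalue of modulus one. We write $\fn=\fn^+\oplus\fn^-$ for the expanded and contracted subalgebras. Let $H=N\rtimes\langle a\rangle$, where $\langle a\rangle\cong\Z$ and $axa^{-1}=\varphi(x)$. The {\it height} is the homomorphism $h:H\to\Z$ given by $h(xa^n)=n$.

The first lemma is a discrete counterpart of a bound of Ayala and Da Silva for trajectories of linear control systems \cite[Lemma 3.4]{ADS}. Here and in Proposition \ref{asymptotic} we use their technique of working along the central series and solving the stable and unstable parts from opposite ends.

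\begin{lemma}\label{monotone}
For every compact $Q\subset H$ there is a compact $B\subset N$ with the following property. If $g$ is a product of elements of $Q$ whose heights are all positive or all negative, then $g\in Ba^{h(g)}B$.
\end{lemma}

\begin{proof}
By taking inverses, we may assume that the heights are positive. Then $g=(b_0a)\cdots(b_{n-1}a)$ with the $b_i$ in a fixed compact subset of $N$. It suffices to find $x_0,\ldots,x_n$ in another fixed compact set with $b_i=x_i\varphi(x_{i+1})^{-1}$, since then $g=x_0a^nx_n^{-1}$.

We argue by induction on the nilpotency class. Let $Z$ be the last nontrivial term of the lower central series. Lifting a solution from $N/Z$ gives bounded $x_i$ with $b_i=z_ix_i\varphi(x_{i+1})^{-1}$, where the $z_i\in Z$ are bounded. In the vector space $Z$, write $z_i=z_i^++z_i^-$ and set
$$y_i=\sum_{j=i}^{n-1}\varphi^{j-i}z_j^--\sum_{j=0}^{i-1}\varphi^{j-i}z_j^+.$$
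Both sums are dominated by convergent geometric series, and $y_i-\varphi y_{i+1}=z_i$. As $Z$ is central, the elements $x_iy_i$ solve the problem.
\end{proof}

We consider the following hypotheses:
\begin{itemize}
\item[(a)] $N$ is a complex Lie group and $\varphi$ is holomorphic;
\item[(b)] $N=V\rtimes(N_1\times N_2)$ with $\varphi$-invariant factors, where $V$ is abelian, $\varphi$ expands $N_1$, and $\varphi$ contracts $N_2$;
\item[(c)] $N$ has nilpotency class at most two.
\end{itemize}

\begin{lemma}\label{compression}
Assume (a), (b) or (c), and let $B\subset N$ be compact. There are $K$ and $C$ such that, for all $b_1,\ldots,b_m\in B$ and $h_1,\ldots,h_m\in\Z$, we can write
$$\prod_{i=1}^m\varphi^{h_i}(b_i)=\prod_{i=1}^m\varphi^{h_i}(b_i'),$$
where at most $K$ of the $b_i'$ are nontrivial and $\|\log b_i'\|\leq(2m)^C$.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{sparse} over $\C$ to $\lambda\mapsto\log\prod_i\exp(\lambda_i\varphi^{h_i}\log b_i)$. Its degree is at most the nilpotency class of $N$.

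(b) Write $b_i=v_iw_i$ with $v_i\in V$ and $w_i\in N_1\times N_2$. If we replace each $v_i$ by $\lambda_iv_i$, the $V$-component of the product is linear in $\lambda$ and the other component is unchanged. Lemma \ref{sparse} with $d=1$ leaves boundedly many nontrivial $v_i$, of size polynomial in $m$. They cut the product of the $\varphi^{h_i}(w_i)$ into boundedly many segments.

In a segment, let $p$ be an index where $h_i$ is largest. The $N_1$-component of the segment is the image under $\varphi^{h_p}$ of a product of at most $m$ bounded elements, because $h_i-h_p\leq0$. We place that product at the index $p$. Similarly, we place the $N_2$-component at an index where $h_i$ is smallest. Since $N_1$ and $N_2$ commute, the value of the segment does not change.

(c) Write $\log b_i=\xi^++\xi^-$ and $\frac12[\xi^+,\xi^-]=z^++z^-$. The vectors $z^\pm$ are central, so $b_i=b_i^+b_i^-$ with bounded factors $b_i^\pm=\exp(\xi^\pm-z^\pm)$. Put $X_i=\varphi^{h_i}\log b_i^+$. By BCH,
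$$\log\prod_i\exp(\lambda_iX_i)\,\varphi^{h_i}(b_i^-)=F(\lambda)+q(\lambda),\qquad q(\lambda)=\frac12\sum_{i<j}\lambda_i\lambda_j[X_i,X_j],$$
where $F$ is affine. Choose $\lambda$ by applying Lemma \ref{sparse} to $F$. The remaining error $q(\one)-q(\lambda)$ is central and lies in $\fn^+$. If $h_p=\max_ih_i$, its image under $\varphi^{-h_p}$ has polynomial size, so it can be absorbed at the index $p$. Now only boundedly many $b_i^+$ are nontrivial. We keep them fixed and repeat the argument for the $b_i^-$, using the smallest $h_i$.
\end{proof}

Lemmas \ref{distortion} and \ref{compression} introduce an error of order $\log m$. The next proof removes it, because a geodesic with $m$ turns loses an amount of length proportional to $m$.

\begin{proposition}\label{rankone}
Under (a), (b) or (c), any two geometric lengths on $H$ are roughly similar.
\end{proposition}

\begin{proof}
We first show that for each geometric length there is $\kappa>0$ such that
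\begin{equation}\label{vertical}
\kappa|h(g)|\leq|g|\qquad\mbox{and}\qquad|a^n|\leq\kappa|n|+C.
\end{equation}
The function $\ell(n)=\inf\{|g|:h(g)=n\}$ is even and subadditive. Put $\kappa=\lim_n\ell(n)/n=\inf_{n\geq1}\ell(n)/n$, which gives the first inequality. Along a coarse geodesic the height changes by a bounded amount in each unit of time, so $\kappa>0$.

For $n,n'\geq0$, a coarse geodesic to an element of height $n+n'$ passes through a point of height within $C$ of $n$. Hence $\ell(n)+\ell(n')\leq\ell(n+n')+C$. So $\ell-C$ is superadditive, and $\ell(n)\leq\kappa n+C$.

Choose $g$ with $h(g)=n\geq0$ and $|g|\leq\kappa n+C$, and a coarse geodesic $\gamma$ to $g$. For $s<t$,
$$\kappa h(\gamma_{s,t})\geq\kappa n-|\gamma_{0,s}|-|\gamma_{t,T}|\geq t-s-C_0,$$
with $C_0\geq0$ independent of $n$. For large $n$ we can cut $\gamma$ into steps of duration between $C_0+1$ and $2C_0+2$. These have positive height and lie in a fixed compact set. Lemma \ref{monotone} gives $g\in Ba^nB$, and (\ref{vertical}) follows.

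\medskip

Now take two geometric lengths, and rescale them so that $\kappa=1$ for both. Let $\gamma:[0,T]\to H$ be a coarse geodesic to $g$ for $|\cdot|_1$, with constant $c$. We may assume $T\geq c+1$, and we cut $\gamma$ into steps of duration between $c+1$ and $2c+2$. A {\it block} is a maximal run of steps of positive height, a maximal run of steps of negative height, or a single step of height zero.

Let $0=t_0<\cdots<t_m=T$ be the endpoints of the blocks and $h_i=h(\gamma(t_i))$. Lemma \ref{monotone} gives
$$g=\Bigl(\prod_{i=0}^m\varphi^{h_i}(b_i)\Bigr)a^{h_m}$$
with the $b_i$ in a fixed compact set. By Lemma \ref{compression}, there are times $0=s_0\leq\cdots\leq s_{K+1}=T$ among the $t_i$ such that
$$g=a^{n_0}b_1'a^{n_1}\cdots b_K'a^{n_K},\qquad n_j=h(\gamma_{s_j,s_{j+1}}),\qquad\|\log b_j'\|\leq(2m)^C.$$
Lemma \ref{distortion} applies to $N\subset H$. Together with (\ref{vertical}), it yields
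\begin{equation}\label{logloss}
\max(|g|_1,|g|_2)\leq\sum_{j=0}^K|n_j|+C\log(2m).
\end{equation}

It remains to bound $m$. If $n_j\geq0$, let $q_j$ be the number of steps in $[s_j,s_{j+1}]$ of height at most zero. If $n_j<0$, count those of height at least zero. Deleting the counted steps leaves at most $q_j+1$ intervals, and on each of them the height changes by at most the duration plus $c$. Therefore
$$|n_j|\leq s_{j+1}-s_j-(c+1)q_j+c(q_j+1)=s_{j+1}-s_j-q_j+c.$$
Moreover, $[s_j,s_{j+1}]$ contains at most $2q_j+1$ blocks. With $q=\sum_jq_j$ we obtain
$$m\leq2q+K+1\qquad\mbox{and}\qquad\sum_j|n_j|\leq|g|_1-q+C.$$
Inserting the second inequality in (\ref{logloss}) gives $q\leq C\log(2m)$. By the first one, $m$ is bounded independently of $g$. Then (\ref{logloss}) gives $|g|_2\leq|g|_1+C$, and we conclude by symmetry.
\end{proof}

\subsection{Asymptotic word lengths}

\begin{proposition}\label{asymptotic}
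Let $G$ be a real algebraic group and $R$ the subgroup defined in Section \ref{alg}. Let $S\subset S'$ be compact symmetric generating sets with $S'\subset BS$ for some compact $B\subset R$. Then $|\cdot|_S$ and $|\cdot|_{S'}$ are asymptotic.
\end{proposition}

\begin{proof}
Since $|\cdot|_{S'}\leq|\cdot|_S$, it suffices to prove that $\limsup|g|_S/m\leq1$ along any sequence of products $g=\prod_{i=1}^mb_is_i$ with $b_i\in B$, $s_i\in S$ and $m\to\infty$. Consider the equations
\begin{equation}\label{gauge}
b_is_i=x_{i-1}s_ix_i^{-1},\qquad x_i\in R.
\end{equation}

Fix an inner product on $\fr$ and a complete flag $\fr=\ff^1\supset\cdots\supset\ff^{p+1}=0$ with $[\fr,\ff^\alpha]\subset\ff^{\alpha+1}$. For each $i$, choose an orthonormal basis $e_i^1,\ldots,e_i^p$ such that $e_i^\alpha,\ldots,e_i^p$ span $\Ad(s_1\cdots s_i)^{-1}\ff^\alpha$. Let $x_i^\alpha$ be the coordinates of $\log x_i$ in this basis. By BCH, (\ref{gauge}) becomes the triangular system
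$$x_{i-1}^\alpha=a_i^\alpha x_i^\alpha+P_i^\alpha(x_i^1,\ldots,x_i^{\alpha-1}),$$
where the polynomials $P_i^\alpha$ have uniformly bounded degrees and coefficients. After adjusting the signs of the basis vectors, $C^{-1}\leq a_i^\alpha\leq C$. Put $f^\alpha(i)=\sum_{j\leq i}\log a_j^\alpha$.

Suppose that on an integer interval $[i_0,i_1]\subset[0,m]$ each $f^\alpha$ is within $\omega$ of an affine function. We solve the system on this interval successively for $\alpha=1,\ldots,p$, taking
$$x_i^\alpha=-\sum_{i_0<j\leq i}\mathrm{e}^{f^\alpha(j-1)-f^\alpha(i)}P_j^\alpha\qquad\mbox{or}\qquad x_i^\alpha=\sum_{i<j\leq i_1}\mathrm{e}^{f^\alpha(j-1)-f^\alpha(i)}P_j^\alpha.$$
We use the first formula if the slope is nonnegative and the second otherwise. Every exponential is then at most $\mathrm{e}^{2\omega}$, and induction on $\alpha$ gives $\|\log x_i\|\leq(2m\mathrm{e}^\omega)^C$. The product of the equations (\ref{gauge}) telescopes, so Lemma \ref{distortion} yields
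\begin{equation}\label{piece}
\Bigl|\prod_{i_0<i\leq i_1}b_is_i\Bigr|_S\leq i_1-i_0+C\bigl(\omega+\log(2m)\bigr).
\end{equation}

Interpolate $f=(f^1,\ldots,f^p)$ linearly. The maps $t\in[0,1]\mapsto f(mt)/m$ are uniformly Lipschitz and vanish at zero. Along a subsequence realizing the limit superior, they converge uniformly to a Lipschitz map $f_\infty$. Divide $[0,1]$ into $n$ equal intervals. Let $\omega_j$ be the uniform distance from $f_\infty$ to its affine interpolant on the $j$-th one. Summing (\ref{piece}) and letting $m\to\infty$ gives
$$\limsup\frac{|g|_S}{m}\leq1+C\sum_{j=1}^n\omega_j\leq1+C\int_0^1\|f_\infty'-E_nf_\infty'\|\,dt,$$
where $E_n$ averages over each of the $n$ intervals. The integral tends to zero as $n\to\infty$.
\end{proof}

\section{The main result}

We keep the notation of Section \ref{alg}. For real and complex groups, the answer involves two conditions:
\begin{itemize}
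\item[(i)] $U$ is abelian and $\fu^0=\fu$;
\item[(ii)] $r=1$ and $\fu^0=0$.
\end{itemize}
Over $\C$, the first says that $G=\C^n\times L$. The second says that the Cartan subgroups of $G$, the centralizers of its maximal tori, are isomorphic to $\C^*$.

\begin{theorem}\label{main}
Let $G$ be a compactly generated algebraic group over a local field $k$.
\begin{itemize}
\item[1.] If $k$ is non-archimedean, then $G$ has (M).
\item[2.] If $k=\C$, then $G$ has (M) if and only if (i) or (ii) holds.
\item[3.] If $k=\R$ and $G$ has (M), then (i) or (ii) holds. Conversely, (i) implies (M), and (ii) implies (M) whenever $U$ is abelian or $N$ has class at most two.
\end{itemize}
\end{theorem}

\begin{proof}
Item 1 follows from Proposition \ref{padic}, (A) and Lemma \ref{cocompact}. From now on $G$ is real or complex, and we regard it as a real group.

Assume (i). Then $L$ acts on $U$ through a compact group. Let $L_1$ be the identity component of the kernel of this action. The closed cocompact subgroup $U\times L_1\cong(\R_{>0})^n\times L_1$ has (M) by (B), and hence so does $G$.

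Assume (ii). The torus $\mathbf A$ has no zero weight on $\fn$. A generator of $\Lambda\cong\Z$ therefore acts on $N$ as in Section \ref{hyp}, and we choose it to expand $N_L$. If $G$ is complex, then (a) holds. If $U$ is abelian, then (b) holds with $V=U$, $N_1=N_L$ and $N_2$ trivial. If $N$ has class at most two, then (c) holds. In each case $G$ has (M) by Proposition \ref{rankone} and Lemma \ref{cocompact}.

\medskip

Suppose now that both (i) and (ii) fail. We construct asymptotic geometric lengths with unbounded difference, in three cases. For the first two, fix a compact symmetric generating neighborhood $S_0$ of $e$. For $t\in G$ and $v\in R$ to be chosen, put
$$S=S_0\cup\{t^{\pm1}\}\qquad\mbox{and}\qquad S'=S\cup\{(vt)^{\pm1}\}.$$
Breuillard's example \cite[Section 8.3]{Bre} also attaches a distorted element to a generator. By Proposition \ref{asymptotic}, the two word lengths are asymptotic. Since $|(vt)^n|_{S'}\leq n$, it suffices to arrange that
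\begin{equation}\label{goal}
|(vt)^n|_S-n\to\infty.
\end{equation}

\noindent{\it Case 1: $\fr\neq0$, and $r\geq2$ or $\fr\cap\fu^0\neq0$.} There are a nonzero weight vector $\xi\in\fr$ and a nontrivial cocharacter $\chi$ of $\mathbf A$ that fixes $\xi$. Put $v=\exp\xi$.

Take a faithful algebraic representation $E$ of $G$ containing a trivial summand, and let $E=\bigoplus_jE_j$ be its weight decomposition under $\chi$. The element $v$ acts unipotently on every $E_j$, and nontrivially on some $E_{j_0}$. For $p=1+\sum_{j>j_0}\dim E_j$, the highest weight space of $\bigwedge^pE$ is isomorphic to $E_{j_0}$ as a $v$-module.

Let $W=(\bigwedge^pE)\otimes E$, and let $\rho$ be the representation $W\otimes W^*$. The weights of $\rho$ are symmetric about zero. The highest one, $w$, is positive because $E$ has at least two weights. The highest weight space of a tensor product is the tensor product of the highest weight spaces. Hence $v$ acts on that of $\rho$ as a nontrivial unipotent map.

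Choose an inner product making the weight spaces of $\rho$ orthogonal. Take $t=\chi(\tau)$, with $\tau>1$ so large that $\|\rho(s)\|\leq\tau^w$ for $s\in S_0$. Since $\|\rho(t^{\pm1})\|=\tau^w$, we have $\|\rho(g)\|\leq\tau^{w|g|_S}$ for all $g$. On the other hand, $(vt)^n=v^nt^n$, and its action on the highest weight space gives
$$\|\rho((vt)^n)\|\geq C^{-1}n\,\tau^{wn}.$$
This proves (\ref{goal}).

\medskip

\noindent{\it Case 2: $\fr\neq0$, $r=1$ and $\fr\cap\fu^0=0$.} As (ii) fails, $\fu=\fr\oplus\fu^0$ with $\fu^0\neq0$. Let $\fr'$ be a maximal proper $G$-invariant subspace of $\fr$. The unipotent radical acts trivially on the irreducible module $\fr/\fr'$. Thus $[\fu,\fr]\subset\fr'$, and $\fm=\fr'+\fu^0$ is an ideal of $\fu$.

This ideal is also $L$-invariant. Indeed, $\fr/\fr'$ has an $L$-invariant complement in $\fu/\fr'$. That complement is isomorphic to $\fu/\fr$, so it has weight zero and must equal $\fm/\fr'$. Let $\pi:G\to G/\exp\fm$ be the projection and choose $v\in R\setminus\exp\fm$. Then $\pi(v)^n$ leaves every compact set.

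The space $\fu/(\fr+[\fu,\fu])$ is nonzero and has an $L$-invariant inner product. The group $G$ acts on it by Euclidean motions, with $U$ acting by translations, so $\psi(g)=\|g\cdot0\|$ is a length on $G$. Choose $t\in\exp\fu^0$ with $\psi(t)>2\max_{S_0}\psi$.

Suppose that $(vt)^n$ is a word of length at most $n+\nu$ in $S$, with $j$ letters from $S_0$. Then
$$n\psi(t)=\psi((vt)^n)\leq(n+\nu-j/2)\,\psi(t),$$
so $j\leq2\nu$. As $\pi(t)=e$, it follows that $\pi(v)^n\in\pi(S_0)^{2\nu}$. For fixed $\nu$ this is possible for only finitely many $n$, which proves (\ref{goal}).

\medskip

\noindent{\it Case 3: $\fr=0$.} As (i) fails, $U$ is not abelian. Fix an $L$-invariant inner product on $\fu$. Let $|u|_1$ be the Riemannian distance from $e$ to $u$ in $U$, and put
$$|u|_2=\inf\Bigl\{\sum_{i=1}^m(1+\|\xi_i\|):\;m\geq0,\;u=\exp\xi_1\cdots\exp\xi_m\Bigr\}.$$
Both lengths are $L$-invariant, and $|u|_1\leq|u|_2\leq1+\|\log u\|$. To see that $|\cdot|_2$ is geometric, follow an almost optimal polygon at unit speed, waiting one unit of time before each side. Then $|\gamma_{s,t}|_2\leq t-s+1$, and Remark \ref{upper} applies.

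For both lengths, the set in (C) is the unit ball of the quotient inner product. It is contained in that ball because the projection does not increase Riemannian distances. It contains the ball because of the rays $\exp(s\xi)$ with $\xi\perp[\fu,\fu]$. Hence the two lengths are asymptotic.

Suppose that their difference is bounded. Then every $u$ is the endpoint of a polygon with at most $C$ sides and $\sum_i\|\xi_i\|\leq|u|_1+C$. This property passes to $U/[U,[U,U]]$ with the quotient metric. Write the Lie algebra of this quotient as an orthogonal sum $\mathfrak v\oplus\mathfrak z$, where $\mathfrak z\neq0$ is its derived algebra.

Fix $0\neq\zeta\in\mathfrak z$, and let $\delta$ be the sub-Riemannian distance from $e$ to $\exp\zeta$ with horizontal space $\mathfrak v$. The Riemannian distance from $e$ to $\exp(n^2\zeta)$ is at most $n\delta$. Take polygons as above for these points, and apply the automorphism that multiplies $\mathfrak v$ by $1/n$ and $\mathfrak z$ by $1/n^2$. The $\mathfrak z$-components of the sides become $O(1/n)$. A subsequence therefore converges to a horizontal polygon from $e$ to $\exp\zeta$ of length at most $\delta$. By (D) it has no corners, so it ends in $\exp\mathfrak v$. This is a contradiction.

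Finally, let $|\cdot|_L$ be a word length on $L$. The functions $ul\mapsto|u|_i+|l|_L$, $i=1,2$, are lengths on $G$ by $L$-invariance. They are geometric, as one sees by concatenating coarse geodesics in $U$ and in $L$. They are asymptotic and their difference is unbounded.
\end{proof}

\begin{remark}\label{open}
The theorem leaves undecided the real groups that satisfy (ii) but none of (a), (b), (c). The only missing ingredient for them is Lemma \ref{compression}. Its proof in case (a) does not carry over, since Lemma \ref{sparse} is false over $\R$ in degree two, as $F(\lambda)=\sum_i(\lambda_i-1)^2$ shows.
\end{remark}

\subsection{Geometric actions}

Let $D$ be a derivation of a nilpotent Lie algebra $\fn$ whose eigenvalues have nonzero real parts. The simply connected group $N\rtimes_D\R$ is a {\it Heintze group} if $\fn^-=0$. It is of {\it Sol type} if $\fn^+$ and $\fn^-$ are nonzero and commute. For left-invariant Riemannian metrics on these two classes, the next result is \cite[Theorems A and B]{LPX}.

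\begin{theorem}\label{actions}
Let $G$ be one of the following groups:
\begin{itemize}
\item[1.] a group $N\rtimes_D\R$ as above such that $\varphi=\mathrm{e}^D$ satisfies (a), (b) or (c), for instance any Heintze or Sol-type group;
\item[2.] a compactly generated algebraic group with $r=1$ over a non-archimedean local field.
\end{itemize}
Suppose that $G$ acts geometrically on $X$ and on $Y$, and let $x\in X$ and $y\in Y$. Then there are $\kappa>0$ and $C$ such that
$$|d_Y(gy,g'y)-\kappa\,d_X(gx,g'x)|\leq C\qquad\mbox{for all }g,g'\in G.$$
\end{theorem}

\begin{proof}
It suffices to show that all geometric lengths on $G$ are roughly similar. In item 1, apply Proposition \ref{rankone} and Lemma \ref{cocompact} to $N\rtimes\Z$. Heintze and Sol-type groups satisfy (b) with $V$ trivial.

In item 2, Proposition \ref{padic} and (A) show that a geometric length restricts on $\Lambda\cong\Z$ to a positive multiple of the absolute value, up to a bounded error. After rescaling, the second part of Proposition \ref{padic} applies, and Lemma \ref{cocompact} finishes the proof.
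\end{proof}

\subsection{Examples}

The following groups show how the answer depends on the field and on the weights.

\begin{example}
Let $G=k^n\rtimes\mathrm{SL}_n(k)$ with $n\geq2$. Over a non-archimedean field, $G$ has (M) for every $n$. Over $\R$ or $\C$, condition (i) fails and $r=n-1$, so $G$ has (M) exactly when $n=2$.
\end{example}

\begin{example}
Let $G=\mathrm{Sym}^j(\R^2)\rtimes\mathrm{SL}_2(\R)$ with $j\geq1$. The weights on $\fu$ are $j,j-2,\ldots,-j$. Hence $G$ has (M) if and only if $j$ is odd. In that case all its geometric lengths are roughly similar, although $\fn^+$ and $\fn^-$ do not commute.
\end{example}

\begin{example}
Let $k=\mathbb F_q((t))$ and $G=k^2\rtimes k^*$, where $s\in k^*$ acts by $\mathrm{diag}(s,s^{-1})$. This totally disconnected group satisfies Theorem \ref{actions}. It contains the lamplighter group $\mathbb F_q\wr\Z$ as a cocompact lattice. For lamplighter groups, rough similarity can fail \cite[Section 7]{LPX}.
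\end{example}

\begin{thebibliography}{99}

\bibitem{AM} H. Abels and G. Margulis, \emph{Coarsely geodesic metrics on reductive groups}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004, 163--183.

\bibitem{ADS} V. Ayala and A. Da Silva, \emph{Central periodic points of linear systems}, arXiv preprint, 2020.

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{BT} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.

\bibitem{Br} R. Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. 51 (1945), 749--755.

\bibitem{Bre} E. Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014), 669--732; arXiv:0704.0095.

\bibitem{BL} E. Breuillard and E. Le Donne, \emph{On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry}, Proc. Natl. Acad. Sci. USA 110 (2013), 19220--19226.

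\bibitem{Bu} D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. 9 (1992), 205--210.

\bibitem{Fu} K. Fujiwara, \emph{Asymptotically isometric metrics on relatively hyperbolic groups and marked length spectrum}, arXiv:1311.0604.

\bibitem{HL} E. Hakavuori and E. Le Donne, \emph{Non-minimality of corners in subriemannian geometry}, Invent. Math. 206 (2016), 693--704.

\bibitem{Kr} S. A. Krat, \emph{On pairs of metrics invariant under a cocompact action of a group}, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 79--86.

\bibitem{La} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952), 373--390.

\bibitem{LPX} E. Le Donne, G. Pallier and X. Xie, \emph{Rough similarity of left-invariant Riemannian metrics on some Lie groups}, Groups Geom. Dyn. 19 (2025), 227--263; arXiv:2208.06510.

\bibitem{Le} D. N. Levitin, \emph{Left-invariant Riemannian distances on higher-rank Sol-type groups}, arXiv:2412.11290.

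\bibitem{No} G. A. Noskov, \emph{Coarsely geodesic metrics on reductive groups (after H. Abels and G. A. Margulis)}, SFB 701 preprint 05-026, Bielefeld.

\bibitem{Os} D. Osin, \emph{Exponential radicals of solvable Lie groups}, J. Algebra 248 (2002), 790--805.

\bibitem{Pr} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982), 197--202.

\end{thebibliography}

\end{document}
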